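\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CLS}{\mathsf{CLS}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\poly}{poly}

\title{Competitive Division of Chores on a Finite Rating Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the competitive rule for dividing chores among agents with additive disutilities. Br\^anzei and Sandomirskiy computed its outcomes in polynomial time when the number of agents or of chores is fixed. They asked whether one outcome can be found efficiently when both numbers are large. In full generality, this problem was recently shown to be $\CLS$-complete.

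We show that the answer is positive whenever the agents rate the chores on a common finite scale. If the per-unit disutilities take at most $k$ distinct values, an exact competitive allocation for $n$ agents can be computed in time $(nk)^{O(k)}\poly(L)$, where $L$ is the length of the input. The values, the budgets, and the sizes of the chores are arbitrary. The same algorithm is polynomial for disutilities written with any fixed number of significant digits.

Two hardness results mark the limits of this guarantee. The problem is $\CLS$-complete if each agent uses her own scale with three values. It is $\CLS$-hard under non-uniform reductions if the common scale consists of polynomially bounded integers.
\end{abstract}

\section*{List of Symbols}
\begin{tabular}{ll}
$[n]$, $[m]$ & \textbf{Agents and chores.}\\
$d_{ij}$ & \textbf{Rating:} the disutility of agent $i$ for one unit of chore $j$.\\
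$s_j$, $B_i$ & \textbf{Size} of chore $j$ and \textbf{budget} of agent $i$.\\
$x$, $\sigma_{ij}$ & \textbf{Logarithmic weights} of the agents and the \textbf{slack} of the pair $(i,j)$.\\
$q_j$ & \textbf{Share} of chore $j$ in the total payment.\\
$G_t$, $N_t(S)$ & \textbf{Graph of pairs with slack at most $t$}, and the neighbors of $S$ in it.\\
$\pi(C)$ & \textbf{Product of disutility ratios} along a cycle $C$.
\end{tabular}

\section{Introduction}

The competitive rule divides resources by simulating a market. Each agent receives a virtual budget, and prices are set so that the agents' own choices clear the market. The outcome is Pareto optimal, and it is envy-free when budgets are equal~\cite{Var74}. For goods and additive utilities, it can be computed in polynomial time~\cite{DPSV08,Orl10}.

Bogomolnaia, Moulin, Sandomirskiy, and Yanovskaya~\cite{BMSY17,BMSY19} extended the rule to chores, where an agent must earn her budget by working. The fairness and efficiency properties survive, but convexity does not, and there can be exponentially many competitive utility profiles. Br\^anzei and Sandomirskiy~\cite{BS24} showed how to list all of them when the number of agents or of chores is fixed. Their main open problem was to find one competitive allocation in polynomial time without this restriction. Kroer, Mehta, and Nan~\cite{KMN26} and Liu, Ma, Tao, Yang, and Zheng~\cite{LMTYZ26} have now proved that this task is $\CLS$-complete.

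\paragraph{Rating scales.} The hard instances specify disutilities to exponential precision. People usually report them on a short scale. Employees mark shifts from one to five, and reviewers choose among a few bids. For instance, the experiments in~\cite{CKMN24} convert their data to the values $\{1,3,5,7,4000\}$. In such applications the numbers of agents and chores may both be large, while the scale stays the same.

Known exact algorithms cover ratings that are powers of a single number~\cite{CGMM22}, which includes scales with two values. As far as we know, no polynomial algorithm was available even for the scale $\{1,2,3\}$ with equal budgets.

\subsection{Our Contributions}

Each chore has a size, such as its duration, and each agent rates one unit of each chore. Our main result is that a bound on the number of rating levels can replace the bound on the number of agents or chores.

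\begin{theorem}[\textbf{Main Theorem}]\label{th:main}
Suppose that the ratings take at most $k$ distinct values. For arbitrary budgets and sizes, an exact competitive allocation and its prices can be computed in time $(nk)^{O(k)}\poly(L)$, where $n$ is the number of agents and $L$ is the length of the input.
\end{theorem}

The $k$ values are part of the input and may be exponentially close to each other. The budgets may be exponentially far apart, as they are in the hard instances of~\cite{KMN26}. Theorem~\ref{th:general} gives a more general statement, which covers all ratings with a fixed number of significant digits.

It matters both that the scale is common and that it is short.

\begin{theorem}[\textbf{Limits}]\label{th:hard}
Consider problems with arbitrary budgets and sizes.
\begin{enumerate}
\item[(a)] Finding a competitive allocation with its prices is $\CLS$-complete even if every agent uses at most three distinct ratings.
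\item[(b)] There is a constant $c$ with the following property. If this task takes polynomial time whenever all ratings lie in $\{1,\dots,n^c\}$, then every problem in $\CLS$ has circuits of polynomial size.
\end{enumerate}
\end{theorem}

\textbf{\emph{Overview of the algorithm.}} Prices are competitive when a Hall condition holds: every set of agents can earn its budget from its best chores. We ask for more. Every set of agents should have a \emph{surplus} of order $t$ among the chores that are within a factor $e^t$ of its best ones. If a set lacks this surplus, lowering its weights by a long step increases a potential function. This holds even when a short step would decrease the potential. The non-convexity of the problem thus works in our favor.

We obtain these surpluses for a rounded problem, at many radii $t$ at once. We then look for a long range of radii over which the graph of nearly best chores does not change. At the small end of such a range, the surplus is much larger than the radius. This traps an equilibrium nearby, so we can round more finely and repeat without ever backtracking. A counting argument shows that, with $k$ values, a suitable range appears among the first $O(k)$ candidates.

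\textbf{\emph{Our method and existing techniques.}} The potential is the Nash product in dual form, as in~\cite{CKMN24,CJS24}. Rescaling the prices of a set of chores is the basic move of the combinatorial algorithm in~\cite{CGMM22}. The new ingredients are the surpluses, their use to localize an equilibrium, and the treatment of small budgets. A move involving only agents with tiny budgets makes tiny progress, so we optimize over all such agents at once by a minimum cut.

For a scale fixed once and for all, Baker's theorem~\cite{Bak75} keeps products of ratings away from $1$ unless they equal $1$. The resulting exponent depends on the values themselves. We use an elementary count instead, in the spirit of the hierarchy of scales of Frank and Tardos~\cite{FT87}. Theorem~\ref{th:hard} builds on a hard problem and a market construction from~\cite{KMN26}.

\textbf{\emph{Applications to fair division.}} On any fixed scale, the competitive rule can now be implemented exactly in polynomial time. By rounding, this also gives approximately fair and Pareto optimal allocations of indivisible chores. Our algorithm finds one competitive allocation, not all of them, and we have not optimized its exponent.

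\paragraph{Organization of the paper.} Section~\ref{sec:prelim} defines the model and the surplus condition. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{th:main}. Its two subroutines are treated in Sections~\ref{sec:grid} and~\ref{sec:refine}. Section~\ref{sec:hard} proves Theorem~\ref{th:hard}. Section~\ref{sec:indiv} concerns indivisible chores, and Section~\ref{sec:concl} lists open questions.

\subsection{Related Work}

\paragraph{Exact algorithms.} A fixed number of agents or chores is handled in~\cite{BS24,GM20}. Chaudhury, Garg, McGlaughlin, and Mehta~\cite{CGMM22} find an exact equilibrium with equal budgets when all disutilities are powers of $1+\alpha$, in time polynomial in $1/\alpha$. This is the closest earlier result. Garg, Murhekar, and Qin~\cite{GMQ22} compute envy-free and Pareto optimal allocations for two values. Disutility matrices of rank at most two are solved in~\cite{KMN26}. A matrix with few values can have full rank, so that result and ours are incomparable.

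\paragraph{Approximation and hardness.} An $\varepsilon$-approximate equilibrium can be found in time polynomial in $1/\varepsilon$~\cite{BCM22,CGMM22,CKMN24}. The exact problem lies in $\mathsf{PPAD}\cap\mathsf{PLS}$~\cite{CGMM22}, which equals $\CLS$~\cite{FGHS23}. The hardness proofs of~\cite{KMN26,LMTYZ26} place no bound on the number or the precision of the disutilities.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents and $m$ divisible chores. Chore $j$ has size $s_j>0$. Agent $i$ has budget $B_i>0$ and rating $d_{ij}>0$ for one unit of chore $j$. All data are rational, their total bit length is $L$, and $\sum_iB_i=1$. We write $B(S)=\sum_{i\in S}B_i$, and similarly for other vectors. In the sign convention of~\cite{BS24}, the value of the whole chore is $v_{i,j}=-s_jd_{ij}$.

\begin{definition}[Competitive allocation]
An allocation $z\ge0$ with $\sum_iz_{ij}=s_j$ for all $j$ is \emph{competitive} at prices $p>0$ if each agent $i$ earns $\sum_jp_jz_{ij}=B_i$, and $z_{ij}>0$ only when $j$ minimizes $d_{ij}/p_j$.
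\end{definition}

\subsection{Weights, slacks, and margins}

For a vector of logarithmic weights $x\in\R^n$, define
\[
y_j=\min_i\,(x_i+\ln d_{ij}),\qquad
\sigma_{ij}=x_i+\ln d_{ij}-y_j,\qquad
q_j=\frac{s_je^{y_j}}{\sum_ls_le^{y_l}} .
\]
We call $\sigma_{ij}\ge0$ a \emph{slack} and $q_j$ a \emph{share}. The algorithm stores the rational numbers $e^{x_i}$, so $e^{\sigma_{ij}}$ and $q_j$ are rational too.

Let $G_t$ be the bipartite graph of pairs $(i,j)$ with $\sigma_{ij}\le t$. Let $N_t(S)$ be the set of chores adjacent in $G_t$ to a set $S$ of agents. The graph $G_0$ is the maximal weighted welfare graph of~\cite{BS24}. Put $\logit v=\ln\frac{v}{1-v}$, with infinite values at $0$ and $1$.

\begin{definition}[Margin]
The \emph{margin} of a set $\emptyset\ne S\subsetneq[n]$ at radius $t$ is
\[
\logit q(N_t(S))-\logit B(S).
\]
The weights $x$ \emph{have margin $\theta$ at radius $t$} if every such set has margin at least $\theta$.
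\end{definition}

Two share vectors $q,q'$ are \emph{$\rho$-close} if the numbers $\ln(q'_j/q_j)$ lie in an interval of length $\rho$. In that case $\logit q'(J)\ge\logit q(J)-\rho$ for every set $J$ of chores.

\begin{lemma}\label{lem:hall}
If $x$ has margin $0$ at radius $0$, then the prices $p_j=q_j/s_j$ are competitive, and one maximum flow gives an allocation. If $x$ has a positive margin at radius $t$, then $G_t$ is connected.
\end{lemma}

\begin{proof}
In the first case $q(N_0(S))\ge B(S)$ for all $S$, and both totals equal $1$. By Hall's condition for flows, there is $f\ge0$ supported on $G_0$ with row sums $B_i$ and column sums $q_j$. Put $z_{ij}=f_{ij}/p_j$. For fixed $i$, the ratio $d_{ij}/p_j$ is proportional to $e^{\sigma_{ij}}$, so $z$ is competitive.

For the second claim, note that every chore has a neighbor in $G_0$. If $G_t$ were disconnected, some set $S$ and its complement would have disjoint neighborhoods. Their margins could not both be positive.
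\end{proof}

\subsection{Cycles}

Let $C=(i_1,j_1,\dots,i_l,j_l)$ be a simple cycle in the complete bipartite graph, with $i_{l+1}=i_1$. Then $l\le n$. As in~\cite{BS24}, put $\pi(C)=\prod_{h=1}^l d_{i_hj_h}/d_{i_{h+1}j_h}$. The weights cancel around the cycle, so
\[
\ln\pi(C)=\sum_{h=1}^l(\sigma_{i_hj_h}-\sigma_{i_{h+1}j_h})\qquad\text{for every }x.
\]
In particular, let $F$ be a spanning tree of $G_t$ and let $(i,j)\notin F$. The cycle $C_{ij}$ that this pair closes in $F$, suitably oriented, satisfies
\begin{equation}\label{eq:cycle}
|\ln\pi(C_{ij})-\sigma_{ij}|\le nt .
\end{equation}
Also, $\pi(C)$ is a ratio of two positive integers that are at most $2^L$. Hence
\begin{equation}\label{eq:sep}
\pi(C)\ne1\quad\Longrightarrow\quad|\ln\pi(C)|\ge2^{-L-1}.
\end{equation}

\begin{definition}
Let $r,A$ be positive integers. The ratings are \emph{$(r,A)$-generated} if there are reals $\gamma_1,\dots,\gamma_r$ such that, for every simple cycle $C$, the number $\ln\pi(C)$ belongs to
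\[
\Gamma=\Big\{\sum_{l=1}^ra_l\gamma_l:\ a_l\in\Z,\ |a_l|\le A\Big\}.
\]
\end{definition}

\begin{example}
On the scale $\{1,2\}$, every cycle product is a power of $2$. On the scale $\{1,2,3\}$, the ratings are $(2,n)$-generated, and long cycles can have products near $1$, such as $3^{12}/2^{19}\approx1.014$. Such nearly neutral cycles are what makes three values harder than two.
\end{example}

\section{Computing a Competitive Allocation}\label{sec:alg}

\begin{theorem}\label{th:general}
There is a deterministic algorithm that finds a competitive allocation and its prices for every problem. If the ratings are $(r,A)$-generated, it runs in time $(nrA)^{O(r)}\poly(L)$. It does not need to know $r$, $A$, or the generators.
\end{theorem}

Ratings with $k$ values are $(k,n)$-generated by the logarithms of these values, so Theorem~\ref{th:main} follows.

Now suppose that every rating is a power of ten times an integer below $10^p$. The logarithms of the primes below $10^p$ serve as generators, with $A=O(n(L+p))$. So the algorithm is polynomial for every fixed number $p$ of significant digits. In both cases one may also multiply rows and columns of the rating matrix by arbitrary positive numbers, since this does not change $\pi(C)$.

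\subsection{The algorithm and proof of Theorem~\ref{th:general}}

Call a pair $(x,t)$ with rational $t>0$ \emph{certified} if $x$ has margin $5nt$ at radius $t$. The following subroutine is built in Section~\ref{sec:refine}.

\begin{proposition}\label{prop:refine}
There is a procedure \textsc{Refine} that takes a certified pair $(x,t)$ with $t\le L$ and an integer $M\ge1000n^2$. It either fails or returns a certified pair $(x',t')$ with $t'\le t/2$. It has the following properties.
\begin{itemize}
\item Its running time is polynomial in $M$, $L$, and the bit length of $(e^x,t)$.
\item The bit length of $t$ grows by $O(\log M)$. That of $e^x$ grows by at most $\poly(M,L)$ times the length of $t$.
\item If the ratings are $(r,A)$-generated and $M\ge(4000n^2rA)^{4r+2}$, it does not fail.
\end{itemize}
\end{proposition}

\textbf{Algorithm 1.}
\begin{enumerate}
\item Set $x=0$ and $t=L$.
\item While $2nt\ge2^{-L-1}$, run \textsc{Refine} with $M=1000n^2,\,2000n^2,\,4000n^2,\dots$ until it succeeds, and replace $(x,t)$ by its output.
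\item Choose a spanning tree $F$ of $G_t$. Find $x^*$ such that, for each chore $j$, the number $x_i^*+\ln d_{ij}$ is the same for all neighbors $i$ of $j$ in $F$.
\item Apply Lemma~\ref{lem:hall} to $x^*$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:general}]
At $x=0$ all slacks are at most $L$. The initial pair therefore has infinite margin and is certified. Every problem is $(nm,1)$-generated, so the inner loop always ends. Step 2 has $O(L)$ rounds, and Proposition~\ref{prop:refine} gives the stated running time.

After Step 2 the graph $G_t$ is connected by Lemma~\ref{lem:hall}, so $F$ exists. Let $y^*_j$ be the common value in Step 3. For a pair $(i,j)\notin F$ we have
\[
x_i^*+\ln d_{ij}-y_j^*=\ln\pi(C_{ij}).
\]
By~\eqref{eq:cycle}, this number is at least $-nt$, so it is nonnegative by~\eqref{eq:sep}. If $(i,j)\in G_t$, it is also at most $2nt$, so it is zero. Thus every edge of $G_t$ has slack zero at $x^*$.

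If two agents have a common neighbor in $F$, their values of $x^*-x$ differ by at most $t$. Hence the coordinates of $x^*-x$ lie in an interval of length $nt$, and the shares at $x$ and $x^*$ are $nt$-close. It follows that $x^*$ has margin $5nt-nt>0$ at radius $0$, and Lemma~\ref{lem:hall} applies.
\end{proof}

\section{Problems on a grid}\label{sec:grid}

This section treats ratings that are powers of one number. The goal is to obtain margins at many radii at once. The running time must stay polynomial when the base is exponentially close to $1$ and the budgets are exponentially far apart.

\begin{proposition}\label{prop:grid}
Let $\alpha\in(1,2]$ be rational, and put $\delta=\ln\alpha$. Let $d_{ij}=\alpha^{a_{ij}}$ with integers $0\le a_{ij}\le W$. Let $M\le W$ be a positive integer with $M(\alpha-1)\le1$. In time polynomial in $W$ and the bit length of $(a,\alpha,s,B)$, one can find $u\in\Z^n$ such that $\delta u$ has margin $h\delta/(48n)$ at radius $h\delta$ for every $h=1,\dots,M$.
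\end{proposition}

Note that $\delta\le\alpha-1\le2\delta$. Throughout the section, $\tau=h\delta\le1$, and slacks and shares are evaluated at $\delta u$.

\subsection{Long steps increase the potential}

For $u\in\Z^n$ put
\[
P(u)=\sum_js_j\,\alpha^{\min_i(u_i+a_{ij})},\qquad
\Phi(u)=\ln P(u)-\delta\sum_iB_iu_i .
\]
Adding the same constant to all coordinates of $u$ does not change $\Phi$.

\begin{lemma}\label{lem:gain}
Let $b=B(S)$. If $S$ has margin at most $\tau/4$ at radius $\tau$, then lowering $u_i$ by $h$ for all $i\in S$ increases $\Phi$ by at least $b(1-b)\tau^2/12$.
\end{lemma}

\begin{proof}
Put $Q=q(N_\tau(S))$. The terms of $P$ outside $N_\tau(S)$ do not change, and the others are multiplied by at least $e^{-\tau}$. So the gain is at least $g(\tau)$, where
\[
g(v)=\ln(1-Q+Qe^{-v})+bv .
\]
This expression decreases in $Q$, so we may assume that $\logit Q=\logit b+\tau/4$. Let $\psi$ be the inverse of $\logit$. Then
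\[
g'(v)=\psi(\logit b)-\psi(\logit b+\tau/4-v).
\]
Since $|(\ln\psi')'|\le1$, the derivative $\psi'(\logit b+w)$ is within a factor $e^{|w|}$ of $b(1-b)$. Integrating separately over $[0,\tau/4]$ and $[\tau/4,\tau]$ gives
\[
g(\tau)\ge b(1-b)\tau^2\Big(\tfrac9{32}e^{-3/4}-\tfrac1{32}e^{1/4}\Big)\ge b(1-b)\tau^2/12 .\qedhere
\]
\end{proof}

\subsection{Testing the margins}

Number the agents so that $B_1\ge1/n$. For $T\subseteq[n]\setminus\{1\}$, let
\[
E_\tau(T)=[m]\setminus N_\tau([n]\setminus T).
\]
These are the chores that are exclusive to $T$ at radius $\tau$. Put $\theta=h(\alpha-1)/(24n)$, a rational number between $\tau/(24n)$ and $\tau/(12n)$. Consider the two conditions
\begin{equation}\label{eq:test}
q(N_\tau(T))\ge(1+\theta)B(T),\qquad q(E_\tau(T))\le(1-\theta)B(T).
\end{equation}
Each is a weighted Hall condition, so a minimum cut finds a violating set $T$ if there is one.

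\begin{lemma}\label{lem:test}
If~\eqref{eq:test} holds for all $T$, then $\delta u$ has margin $\tau/(48n)$ at radius $\tau$. If $T$ violates the first condition, its margin is at most $\tau/4$. If $T$ violates the second, the margin of $[n]\setminus T$ is at most $\tau/4$.
\end{lemma}

\begin{proof}
The first condition gives $T$ a margin of at least $\ln(1+\theta)$. The second gives its complement a margin of at least $-\ln(1-\theta)$. Both are at least $\theta/2$, which proves the first claim.

Let $b=B(T)$, so that $1-b\ge1/n$. If the first condition fails, then $Q=q(N_\tau(T))$ satisfies $Q<(1+\theta)b$ and $1-Q>(1-b)(1-n\theta)$. The margin of $T$ is thus below $\theta-\ln(1-n\theta)$.

If the second condition fails, then $Q=q(N_\tau([n]\setminus T))$ satisfies $1-Q>(1-\theta)b$ and $Q<(1-b)(1+n\theta)$. The margin of the complement is thus below $n\theta-\ln(1-\theta)$.

Since $n\ge2$ and $n\theta\le1/12$, both bounds are at most $2n\theta\le\tau/6$.
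\end{proof}

\subsection{Agents with small budgets}

Lemma~\ref{lem:gain} gives little progress when $B(T)$ is tiny. Put $\eta=1/(4000n^3W^2)$. Call an agent \emph{heavy} if $B_i\ge\eta$, and \emph{light} otherwise. Agent $1$ is heavy, and the light agents have total budget at most $n\eta$. Compute a rational number $\kappa$ with
\[
\delta\le\kappa\le\delta+\frac{\delta^2}{200n^2W}.
\]

The \emph{light step} is defined as follows. Shift $u$ so that the smallest heavy coordinate is $0$, and freeze the heavy coordinates. Let $\bar P$ be the value of $P$ when all light coordinates equal $2W$. Choose the light coordinates in $\{-2W,\dots,2W\}$ to maximize
\[
\Psi(u)=P(u)/\bar P-\kappa\sum_{i\text{ light}}B_iu_i .
\]

This is a maximum-weight closure problem, so one minimum cut solves it~\cite{Pic76}. We use the standard encoding of ordered labels~\cite{Ish03}. There is a node for each statement ``$u_i\ge l$'' with $i$ light and $-2W<l\le2W$. It has weight $-\kappa B_i$ and implies ``$u_i\ge l-1$''. There is also a node for each statement ``$\min_i(u_i+a_{ij})\ge l$'' with $-2W<l\le W$ that the heavy coordinates allow. It has weight $s_j(\alpha^l-\alpha^{l-1})/\bar P$ and implies ``$u_i\ge l-a_{ij}$'' for every light $i$. Implications whose conclusion always holds are omitted.

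\begin{lemma}\label{lem:light}
Let $u^*$ be the result of the light step.
\begin{enumerate}
\item All light coordinates of $u^*$ lie in $[-W,W]$.
\item At $u^*$, every set $T$ of light agents satisfies~\eqref{eq:test} for every $h\le M$.
\item If the light coordinates lay in $[-2W,2W]$ after the shift, then the step decreases $\Phi$ by at most $\eta\delta^2/(24n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=P(u^*)/\bar P\le1$. Comparing $u^*$ with the point at which all light coordinates equal $2W$ gives
\begin{equation}\label{eq:rho}
1-\rho\le4W\kappa n\eta\le\zeta:=8nW\eta\delta\le\delta/10 .
\end{equation}

\emph{Part 1.} A light coordinate above $W$ could be lowered to $W$ without changing $P$, and this would increase $\Psi$. A light coordinate below $-W$ would make every exponent in $P(u^*)$ negative, whereas every exponent in $\bar P$ is nonnegative. This would give $1-\rho\ge1-1/\alpha\ge\delta/2$, contrary to~\eqref{eq:rho}.

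\emph{Part 2.} By Part 1, we may lower or raise the coordinates in $T$ by $h$ without leaving the allowed range. Neither move can increase $\Psi$.

Lowering them reduces $P$ by a fraction of at most $q(N_\tau(T))(1-e^{-\tau})$. Therefore $\rho\,q(N_\tau(T))(1-e^{-\tau})\ge\kappa hB(T)$, and so
\[
q(N_\tau(T))\ge\frac{\tau}{1-e^{-\tau}}B(T)\ge(1+\tau/2)B(T).
\]
Raising them multiplies the terms of $P$ in $E_\tau(T)$ by $e^\tau$ and decreases no term. Therefore $\rho\,q(E_\tau(T))(e^\tau-1)\le\kappa hB(T)$, and so
\[
q(E_\tau(T))\le\frac{1+\tau/10}{(1-\tau/10)(1+\tau/2)}B(T)\le(1-\tau/24)B(T).
\]
Since $\theta\le\tau/24$, both conditions hold.

\emph{Part 3.} Let $u$ be the point before the optimization. We have $\ln(P(u)/\bar P)\le P(u)/\bar P-1$, while~\eqref{eq:rho} gives $\ln\rho\ge\rho-1-\zeta^2$. Hence
\[
\Phi(u^*)-\Phi(u)\ge\Psi(u^*)-\Psi(u)-\zeta^2-4W(\kappa-\delta)n\eta .
\]
Here $\Psi(u^*)\ge\Psi(u)$, and each of the two subtracted terms is at most $\eta\delta^2/(48n)$.
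\end{proof}

\subsection{Proof of Proposition~\ref{prop:grid}}

Normalize the sizes to sum to $1$, and define
\[
\Phi_0(u)=\sum_js_j\min_i(u_i+a_{ij})-\sum_iB_iu_i .
\]

\textbf{Algorithm 2.}
\begin{enumerate}
\item Find an integer maximizer $u^0$ of $\Phi_0$. This is the dual of a transportation problem with integer costs. We may assume $\max u^0-\min u^0\le W$, since larger coordinates can be lowered without affecting any minimum.
\item Perform the light step.
\item If~\eqref{eq:test} holds for all $T$ and all $h\le M$, stop. Otherwise, lower by $h$ the set of small margin given by Lemma~\ref{lem:test}, and return to Step 2.
\end{enumerate}

The output is correct by Lemma~\ref{lem:test}. It remains to bound the number of rounds.

The light coordinates, measured from the smallest heavy one, lie in $[-W,W]$ after Steps 1 and 2. Step 3 changes them by at most $W$. So Part 3 of Lemma~\ref{lem:light} always applies. By Part 2, a violating set $T$ contains a heavy agent, and hence $B(T)(1-B(T))\ge\eta/n$. By Lemma~\ref{lem:gain}, Step 3 gains at least $\eta\delta^2/(12n)$. Each complete round therefore increases $\Phi$ by at least $\eta\delta^2/(24n)$.

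For every $u$, the exponents $\min_i(u_i+a_{ij})$ lie in an interval of length $W$. Jensen's inequality and Hoeffding's lemma~\cite{Hoe63} give
\[
\delta\,\Phi_0(u)\le\Phi(u)\le\delta\,\Phi_0(u)+\delta^2W^2/8 .
\]
Thus $\Phi$ never exceeds $\Phi(u^0)+\delta^2W^2/8$. The factor $\delta^2$ cancels, and there are at most $3nW^2/\eta+1=O(n^4W^4)$ rounds. All integers stay polynomially bounded, so each round takes polynomial time. \qed

\section{Refining a certified pair}\label{sec:refine}

Let $(x,t)$ be certified, with slacks $\sigma$ and shares $q$. Given $M\ge1000n^2$, put
\[
\hat t=\min(t,1),\qquad \alpha=1+\hat t/M,\qquad \delta=\ln\alpha,\qquad W=\lceil4nMt/\hat t\,\rceil .
\]
Then $\hat t/(2M)\le\delta\le\hat t/M$ and $2nt\le\delta W<5nt$.

\textbf{Procedure \textsc{Refine}.}
\begin{enumerate}
\item Form the grid problem with exponents $a_{ij}=\min\{\lfloor\sigma_{ij}/\delta\rfloor,W\}$, sizes $q_j$, and budgets $B_i$.
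\item Compute $u$ by Proposition~\ref{prop:grid}. Shift it so that $\min u=0$, and put $x'=x+\delta u$.
\item Look for an integer $h\ge1$ with $1000n^2h\le M$ such that no slack at $x'$ lies in $(h\delta,\,1000n^2h\delta]$. If there is one, return $x'$ and $t'=h\hat t/M$. Otherwise fail.
\end{enumerate}

All comparisons with multiples of $\delta$ are comparisons of rational numbers with powers of $\alpha$. Below, a tilde marks quantities of the grid problem at the weights $\delta u$. In particular,
\[
\tilde y_j=\delta\min_i(u_i+a_{ij}),\qquad \tilde q_j\ \text{is proportional to}\ q_je^{\tilde y_j}.
\]

\subsection{The new weights stay close to the old ones}

\begin{lemma}\label{lem:close}
We have $\delta\max_iu_i\le2(n-1)t$.
\end{lemma}

\begin{proof}
Suppose that two consecutive values in the sorted list of the numbers $\delta u_i$ differ by more than $t+\delta$. Let $S$ be the set of agents below this gap, and let $J=N_t(S)$, computed at $x$.

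For $j\in J$ we have $\tilde y_j\le\max_{i\in S}\delta u_i+t$. So every agent outside $S$ has slack greater than $\delta$ on $j$ in the grid problem. The margin of $[n]\setminus S$ at radius $\delta$ is positive in that problem, and hence $\tilde q(J)<B(S)$.

On the other hand, every $\tilde y_j$ lies in $[0,\delta W]$, so $\tilde q$ and $q$ are $\delta W$-close. Since $(x,t)$ is certified,
\[
\logit\tilde q(J)\ge\logit B(S)+5nt-\delta W>\logit B(S).
\]
This is a contradiction. Thus each of the $n-1$ gaps is at most $t+\delta\le2t$.
\end{proof}

\begin{lemma}\label{lem:transfer}
For every integer $h$ with $200n\le h\le M$, the weights $x'$ have margin $h\delta/(100n)$ at radius $h\delta$ in the original problem.
\end{lemma}

\begin{proof}
Each chore has an agent with $a_{ij}=0$, so $\tilde y_j\le\delta\max u$. By Lemma~\ref{lem:close}, a pair with $a_{ij}=W$ has slack at least $2t$ in the grid problem. Every other pair satisfies $0\le\sigma_{ij}-\delta a_{ij}<\delta$. It follows that
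\[
0\le\min_i(\delta u_i+\sigma_{ij})-\tilde y_j<\delta\qquad\text{for all }j.
\]
So the shares at $x'$ are $\delta$-close to $\tilde q$. Moreover, $(h-1)\delta<t$, so a pair with grid slack at most $(h-1)\delta$ has $a_{ij}<W$. Its slack at $x'$ is then at most $h\delta$.

Apply Proposition~\ref{prop:grid} at radius $(h-1)\delta$. The margin of $x'$ at radius $h\delta$ is at least
\[
\frac{(h-1)\delta}{48n}-\delta\ \ge\ \frac{h\delta}{100n}.\qedhere
\]
\end{proof}

\subsection{Few generators leave an empty range}

\begin{lemma}\label{lem:gap}
Let $Q\ge7rA$ be an integer, and let $v>0$. At least one of the intervals $(vQ^{-l-1},\,vQ^{-l}]$ with $l=0,\dots,4r$ contains no element of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose otherwise. Taking every second interval, we obtain positive elements $g_0,\dots,g_{2r}$ of $\Gamma$ with $g_l>Qg_{l+1}$. The sums $\sum_le_lg_l$ with digits $e_l\in\{0,\dots,Q-1\}$ are distinct, because $(Q-1)\sum_{l'>l}g_{l'}<g_l$. There are $Q^{2r+1}$ of them.

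Each sum is an integer combination of $\gamma_1,\dots,\gamma_r$ with coefficients at most $3rQA$ in absolute value. There are at most $(6rQA+1)^r\le Q^{2r}$ such combinations, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
We have $W=O(nML)$, and $\max u\le W$ by Lemma~\ref{lem:close}. The bounds on time and bit length follow.

Suppose that the procedure returns a pair. At $x'$, the graphs at radii $h\delta$ and $1000n^2h\delta$ coincide. By Lemma~\ref{lem:transfer}, $x'$ has margin $10nh\delta$ at radius $h\delta$. Since $h\delta\le t'\le2h\delta$, the pair $(x',t')$ is certified. Clearly $t'\le t/2$.

Now let the ratings be $(r,A)$-generated. Put $Q=4000n^2rA$, and suppose that $M\ge Q^{4r+2}$. By Lemmas~\ref{lem:transfer} and~\ref{lem:hall}, the graph $G_{200n\delta}$ at $x'$ is connected. Take a spanning tree of it. By~\eqref{eq:cycle}, and because $0\in\Gamma$, every slack at $x'$ is within $200n^2\delta$ of an element of $\Gamma$.

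Lemma~\ref{lem:gap} with $v=\hat t/2$ gives an interval $(g,Qg]$ that is disjoint from $\Gamma$ and satisfies
\[
Qg\le\hat t/2,\qquad g\ge\hat t\,Q^{-4r-1}/2\ge200n^2\delta .
\]
So no slack lies in $(2g,(Q-1)g]$. Take $h=\lceil2g/\delta\rceil$. Then $2g\le h\delta\le3g$, and
\[
1000n^2h\delta\le(Q-1)g\le\hat t/2\le M\delta .
\]
This $h$ passes the test in Step 3.
\end{proof}

\section{Personal scales and long scales}\label{sec:hard}

We now prove Theorem~\ref{th:hard}. Our starting point is the KKT system of the program called ``Pure DC-QP'' in~\cite{KMN26}.

\begin{theorem}[Kroer, Mehta, and Nan {\cite[Section 3]{KMN26}}]
The following problem is $\CLS$-hard. We are given positive rationals $w_1,\dots,w_{n_0}$ and rationals $C_{ij}$, $i\ne j$, such that the inequalities $z_j-z_i\le C_{ij}$ are feasible. We must find $z\in\R^{n_0}$ and $\mu\ge0$ with
\begin{equation}\label{eq:dc}
z_j-z_i\le C_{ij},\qquad \mu_{ij}(z_j-z_i-C_{ij})=0,\qquad w_iz_i=\sum_{j\ne i}(\mu_{ji}-\mu_{ij}).
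\end{equation}
\end{theorem}

In~\cite{KMN26}, each variable is represented by one agent and one chore. We spread each variable over a cluster of them, so that every agent deals with at most one of the numbers $C_{ij}$.

\subsection{The market}

Normalize $\sum_iw_i=1$. Let $\lambda$ be a sufficiently large polynomial in the length of the instance, and put $\varepsilon=2^{-\lambda}$. Choose rationals $\rho_{ij}$ with
\begin{equation}\label{eq:rhoij}
\varepsilon C_{ij}\le\ln\rho_{ij}\le\varepsilon C_{ij}+\varepsilon^2 .
\end{equation}
Let $T\ge1$ be an integer bounded by a fixed polynomial in $\lambda$.

Cluster $i$ consists of a \emph{hub} $i$ and, for each $j\ne i$, an \emph{arm} $(i,j)$. An arm is a path of $T$ further nodes attached to the hub. Each edge inside a cluster gives two opposite arcs of cost $0$. From the tip of arm $(i,j)$ there is an arc of cost $\ln\rho_{ij}$ to hub $j$. By feasibility and~\eqref{eq:rhoij}, no directed cycle has negative cost.

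Let $n$ be the number of nodes, and put $\xi=1/(20n)$. Each node $a$ gives an agent and a chore, with $s_a=B_a$. The budget $w_i$ is split equally among the nodes of cluster $i$. The numbers $c_{ab}=\ln d_{ab}$ are chosen as follows:
\begin{itemize}
\item $c_{aa}=0$;
\item if $(a,b)$ is an arc, then $c_{ab}$ is its cost;
\item otherwise, $c_{ab}$ is any number in $[\xi,4\xi]$ for which $d_{ab}$ is rational.
\end{itemize}

\begin{lemma}\label{lem:decode}
A solution of~\eqref{eq:dc} can be computed in polynomial time from any competitive price vector of this market.
\end{lemma}

\begin{proof}
Put $\bar c=2\varepsilon\max\{1,\max|C_{ij}|\}$, which bounds the absolute values of the arc costs. For large $\lambda$ we have $4\bar cn<\min\{\xi,\min_aB_a\}$.

Write the prices as $p_a=e^{y_a}$, and let $x_a=\max_b(y_b-c_{ab})$. Then $x_a\ge y_a$, and agent $a$ works on chore $b$ only if $y_b=x_a+c_{ab}$. Total earnings equal total budgets, so
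\begin{equation}\label{eq:balance}
\sum_aB_a(e^{y_a}-1)=0 .
\end{equation}

\emph{Step 1: a rough bound.} Every chore $b$ is done by some agent $a$. Hence $y_b\ge y_{b'}-c_{ab'}+c_{ab}\ge y_{b'}-5\xi$ for all $b'$. Together with~\eqref{eq:balance}, this gives $|e^{y_a}-1|\le10\xi$ for all $a$.

\emph{Step 2: a fine bound.} Suppose that the sorted list of the $y_a$ has a gap larger than $2\bar c$, and let $S$ be the set of nodes above it. Let $a_0\notin S$ and $b_0\in S$ have the largest budgets on their respective sides. There is a directed path from $a_0$ to $b_0$ that stays within their clusters. It contains an arc $(a,b)$ with $a\notin S$ and $b\in S$, and $B_a\ge\min\{B_{a_0},B_{b_0}\}$.

Every agent $a'\in S\cup\{a\}$ has $x_{a'}\ge\min_Sy-\bar c$, so she does no chore outside $S$. Therefore $\sum_{e\in S}B_e(e^{y_e}-1)\ge B_a$. By~\eqref{eq:balance} and Step 1, the left side is at most
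\[
10\xi\min\{B(S),1-B(S)\}\le10\xi nB_a<B_a ,
\]
a contradiction. So the $y_a$ lie in an interval of length $2\bar cn$, and this interval contains $0$.

\emph{Step 3: every agent can be made to do part of her own chore.} Let $f_{ab}$ be the earnings of agent $a$ from a chore $b\ne a$. Since $2\bar cn<\xi$, the flow $f$ is supported on arcs.

Along a directed cycle in its support, the sum of the nonnegative numbers $x_a-y_a$ equals minus the cost of the cycle. So all of them are zero. We can therefore cancel flow around the cycle and move these earnings to the agents' own chores, without changing the prices. Thus we may assume that the support of $f$ is acyclic.

The net inflow at $a$ is $B_a(e^{y_a}-1)$. In an acyclic flow, the outflow of a node is at most the sum of the positive net inflows. This sum is at most $4\bar cn<\min_aB_a$. Hence every agent does part of her own chore, and $x_a=y_a$ for all $a$.

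\emph{Step 4: decoding.} Now $y_b\le y_a+c_{ab}$ on every arc, with equality if the arc carries flow. So $y$ takes a single value $y_i$ on cluster $i$, and $y_j-y_i\le\ln\rho_{ij}$. Let $F$ be the set of pairs $(i,j)$ for which equality holds. It can be read off from the prices.

Let $f_{ij}$ denote the flow on the arc from the tip of arm $(i,j)$ to hub $j$. It vanishes outside $F$. Summing the net inflows over a cluster gives
\[
w_i(e^{y_i}-1)=\sum_{j\ne i}(f_{ji}-f_{ij}).
\]
Consider the linear system obtained from~\eqref{eq:dc} by replacing complementarity with $z_j-z_i=C_{ij}$ on $F$ and $\mu_{ij}=0$ outside $F$. The point $z=y/\varepsilon$, $\mu=f/\varepsilon$ satisfies it up to an additive error of $\max\{\varepsilon,(2\bar cn)^2/\varepsilon\}$.

The coefficients of this system do not depend on $\lambda$. If it were infeasible, every point would violate it by at least $2^{-\poly}$ in the length of the original instance~\cite[Chapter 10]{Sch86}. For large $\lambda$ our error is smaller than that. So the system is feasible, and linear programming finds a solution of~\eqref{eq:dc}.
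\end{proof}

\subsection{Proof of Theorem~\ref{th:hard}}

For part (a), take $T=1$, and set $d_{ab}=1+2\xi$ whenever $a\ne b$ and $(a,b)$ is not an arc. A hub uses the ratings $1$ and $1+2\xi$. The node of arm $(i,j)$ uses these two and $\rho_{ij}$. Hardness follows from Lemma~\ref{lem:decode}, and membership in $\CLS$ is known~\cite{CGMM22}.

For part (b) we need the following fact, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:fractions}
For every large $\lambda$ there is an advice string of length $\poly(\lambda)$ with the following property. Given the advice and a rational $C$ with $|\varepsilon C|\le1/8$, one can find in polynomial time a list of $\poly(\lambda)$ fractions whose product $\rho$ satisfies $\varepsilon C\le\ln\rho\le\varepsilon C+\varepsilon^2$. All numerators and denominators are positive integers bounded by $U=\poly(\lambda)$.
\end{lemma}

Choose each $\rho_{ij}$ in this way. Pad the lists with ones to a common length $T-1\ge\lambda$. Order each list so that its partial products stay in $[1/U,U]$. To do this, use a fraction below $1$ when the current product is at least $1$, and a fraction that is at least $1$ otherwise. Once one kind runs out, the products move monotonically to $\rho_{ij}$.

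Put $\nu_a=1$ at the hubs. Along arm $(i,j)$, let $\nu_a$ run through the partial products, from $1$ at its first node to $\rho_{ij}$ at its tip. We change the unit of each chore and the unit of each agent's disutility by setting
\[
d'_{ab}=V_a\,d_{ab}\,\nu_b/\nu_a,\qquad s'_b=s_b/\nu_b .
\]
Competitive prices of the two markets correspond through $p'_b=\nu_bp_b$.

On every arc, $d_{ab}\nu_b/\nu_a$ is $1$, a fraction from a list, or the inverse of such a fraction. At most two fractions occur at any node $a$. Let $V_a$ be $20nU^2$ times the product of their numerators and denominators. Then $d'_{ab}$ is an integer on arcs and on the diagonal.

For every other pair, put $d'_{ab}=\lceil(1+2\xi)V_a\nu_b/\nu_a\rceil$. Since $V_a\nu_b/\nu_a\ge1/\xi$, this corresponds to $d_{ab}\in[1+2\xi,1+3\xi]$, which is allowed. All ratings are now positive integers bounded by a fixed polynomial in $n$, because $n\ge\lambda$.

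Lemma~\ref{lem:decode} completes the reduction. The advice depends only on the length of the instance. \qed

\section{Approximately fair allocations of indivisible chores}\label{sec:indiv}

Suppose that each chore must go to a single agent, who then bears the cost $s_jd_{ij}$. Br\^anzei and Sandomirskiy~\cite[Section 7]{BS24}, adapting the method of Barman and Krishnamurthy~\cite{BK19}, round any competitive allocation in strongly polynomial time. The result is Pareto optimal among all divisible allocations. With the budgets as weights, it is also weighted-Prop1 and weighted-EF$_1^1$. The first property is proportionality after an agent removes one of her chores. The second is envy-freeness after she removes one of her chores and adds one chore to the other bundle.

\begin{corollary}
If the ratings take at most $k$ values, then for arbitrary weights an allocation of indivisible chores with these three properties can be computed in time $(nk)^{O(k)}\poly(L)$.
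\end{corollary}

\section{Concluding remarks}\label{sec:concl}

The problem posed in~\cite{BS24} is hard in general, but it is polynomial on every fixed rating scale, for any numbers of agents and chores. Several questions remain.

\textbf{The exponent.} We do not know whether time $f(k)\poly(L)$ is possible. Personal scales with two values are also not covered by either of our theorems.

\textbf{Stronger hardness.} Theorem~\ref{th:hard} uses budgets and sizes written in binary, so it does not address small integer ratings with equal budgets and unit sizes. Part (b) is non-uniform because it uses a solution of the Prouhet--Tarry--Escott problem that is obtained by counting. A polynomial-time construction of such solutions would make it an ordinary reduction.

\textbf{Mixed problems.} With both goods and chores, the net payment to a set of agents can be a small difference of two large sums. Our margins are then not stable under rounding, and a further idea seems necessary.

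\appendix
\section{Products of small fractions}\label{app}

Here we prove Lemma~\ref{lem:fractions}. We use Markov's inequality~\cite{BE95}: a real polynomial $H$ of degree at most $D$ satisfies $|H'|\le(2D^2/|I|)\max_I|H|$ on any interval $I$.

\paragraph{The advice.} Put $r=3\lambda$ and $D=r^3$. The $2^{D+1}$ subsets of $\{0,\dots,D\}$ give at most $(D+2)^{r^2}<2^D$ different vectors of power sums of orders $0,\dots,r-1$. So two subsets give the same vector. This is the classical counting solution of the Prouhet--Tarry--Escott problem; see~\cite{BI94}.

Subtracting their indicators gives a nonzero vector $f\in\{-1,0,1\}^{\{0,\dots,D\}}$ with $\sum_tf_tt^l=0$ for all $0\le l<r$. After a shift of the indices and a change of sign, we may assume that $f_0=1$. This vector is the advice.

Define
\[
R(X)=\prod_t(X+t)^{f_t}=P_1(X)/P_2(X),
\]
where $P_1$ and $P_2$ collect the factors with exponents $1$ and $-1$. They have the same degree, which is at most $D$. Hence $R(a/b)=\prod_t(a+tb)^{f_t}$ is a product of at most $D$ fractions with entries at most $a+Db$.

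\paragraph{The function $R-1$ passes through every scale.} Fix $\tau\in[\varepsilon^2/8,1/4]$. We claim that some positive multiple $X\le4D$ of $1/(110D^4)$ satisfies
\begin{equation}\label{eq:ladder}
\tau/6\le|R(X)-1|\le\tau .
\end{equation}

For $X\ge2D$, the power sums cancel the first $r-1$ terms in the expansion of $\ln R(X)=\sum_tf_t\ln(1+t/X)$. Thus $|\ln R(X)|\le2(D+1)2^{-r}$, and so $|R(X)-1|<\tau$ when $\lambda$ is large.

For $X_0=1/(10D)$, we have $R(2X_0)/R(X_0)\ge2e^{-1/10}>5/3$. So at least one of these two values differs from $1$ by more than $1/4$. It follows that there is a largest $X^*$ with $|R(X^*)-1|=\tau$, and that $X_0\le X^*\le2D$.

Let $I=[X^*,X^*(1+1/D)]$ and $H=P_1-P_2$. On $I$ we have $|R-1|\le\tau$ and $P_2\le e\,P_2(X^*)$. Hence $|H|\le e\tau P_2(X^*)$ on $I$, while $|H(X^*)|=\tau P_2(X^*)$. By Markov's inequality, $|H|\ge\tau P_2(X^*)/2$ on the initial part of $I$ of length
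\[
\frac{|I|}{4eD^2}\ge\frac1{110D^4}.
\]
On this part $|R-1|\ge\tau/(2e)$, which proves the claim.

\paragraph{Approximating the target.} For each $\tau=1/4,1/8,\dots,\varepsilon^2/8$, scan the grid to find a value $R_\tau$ that satisfies~\eqref{eq:ladder}. Then $\tau/8\le|\ln R_\tau|\le4\tau/3$.

Compute a rational $\hat\rho$ whose logarithm is within $\varepsilon^2/4$ of $\varepsilon C+\varepsilon^2/2$. Start with $\rho=1$ and go through the values of $\tau$ in decreasing order. For each one, multiply $\rho$ by $R_\tau$ or by $R_\tau^{-1}$, moving toward $\hat\rho$, for as long as this does not overshoot.

After stage $\tau$ we have $|\ln(\rho/\hat\rho)|\le4\tau/3$. So every stage uses $O(1)$ factors, and the final error is at most $\varepsilon^2/6$. The resulting $\rho$ satisfies the required inequalities. It is a product of $O(\lambda D)$ fractions with entries at most $550D^5$. \qed

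\end{document}
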